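# One measurement need not determine a wave speed: the Bukhgeim–Klibanov theorem fails without strict convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bukhgeim–Klibanov method recovers a coefficient of a wave equation from one boundary measurement, assuming a nondegenerate initial state and a convexity condition. We show that the convexity condition cannot be removed. In the ball of any dimension $n\ge2$ we construct two smooth, time-independent sound speeds and two waves with the same nondegenerate initial state and the same Cauchy data on the whole boundary for all time. Away from a thin boundary layer the two speeds are essentially arbitrary. We obtain the same result for potentials, for partial data in a Euclidean box, and for parabolic equations with the state prescribed at the initial time.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be bounded, and let $\mathcal A=-c(X)^2\Delta+q(X)$ have real coefficients, with $c>0$. Consider
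$$(\partial_t^2+\mathcal A)u=0,\qquad u|_{t=0}=u_0,\qquad \partial_tu|_{t=0}=0. \tag{1}$$
The single measurement problem asks whether $u_0$ and the lateral Cauchy data of one solution determine $c$, or $q$.

### Known results

Bukhgeim and Klibanov [5] introduced the use of Carleman estimates for this problem. Their method needs a nondegenerate initial state: $\Delta u_0\neq0$ for the speed, and $u_0\ne0$ for the potential. It also needs pseudoconvexity. It was developed in [11, 8, 4], among many other works. Yu, Liu and Yamamoto [17] allow time-dependent principal parts, under the hypothesis that a Carleman estimate holds. They note that this literature always imposes geometric conditions, and raise the question of reducing the observation.

Stefanov and Uhlmann gave the condition a geometric form. Their result [14, Theorem 2.2] implies the following. Suppose that two smooth solutions of (1) have the same nondegenerate initial state and the same Cauchy data on $\partial\Omega\times\mathbb R$. Then the unknown coefficients agree in every boundary collar whose parallel hypersurfaces are strictly convex for the metric $c_2^{-2}dX^2$. The common boundary values may be arbitrary.

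There were reasons to suspect that convexity is an artifact of the method.

* With all boundary measurements, time-independent coefficients are determined without convexity, by boundary control [2] and Tataru's unique continuation theorem [15]. Specially designed single inputs can also be used [6].
* In the single measurement problem, an arbitrary part of the boundary suffices if the coefficient is known near the boundary and an interior Carleman estimate is available [3].
* For parabolic equations, no geometric condition is needed if the state is given at a time $t_0>0$ [7]. For $t_0=0$, uniqueness is known under the hyperbolic geometric conditions [11, 9], or under strong decay of the Fourier coefficients of the initial state [10].

The classical counterexamples to unique continuation [12, 1], and the inverse problem counterexamples of [13], use time-dependent coefficients. To my knowledge, no counterexample was known for (1) with time-independent coefficients and a nondegenerate initial state.

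### New results

We call $\mathcal A_1,\mathcal A_2$ **indistinguishable on $\Gamma\subset\partial\Omega$ with initial state $u_0$** if the two problems (1) have real solutions $u_1,u_2\in C^\infty(\overline\Omega\times\mathbb R)$ with
$$u_1=u_2,\qquad \partial_{\mathbf n}u_1=\partial_{\mathbf n}u_2\qquad\text{on }\Gamma\times\mathbb R .$$
A smooth positive speed on the closed unit ball is **cylindrical** if it equals $|X|$ near the boundary. The spheres near the boundary are then totally geodesic, so they are convex but not strictly convex. Throughout, "Gevrey" means Gevrey of order $1.02$.

**Theorem 1 (full data).** Let $\Omega$ be the unit ball in $\mathbb R^n$, $n\geq2$.

(a) Let $c_1^*,c_2^*$ be any two cylindrical speeds. There are smooth speeds $c_1\ne c_2$, arbitrarily close to $c_1^*,c_2^*$ in $C^\infty(\overline\Omega)$, and a state $u_0$ with $\Delta u_0>0$ on $\overline\Omega$, such that $-c_1^2\Delta$ and $-c_2^2\Delta$ are indistinguishable on $\partial\Omega$ with initial state $u_0$.

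(b) Let $c$ be a Gevrey cylindrical speed, and let $q_1^*,q_2^*\in C_c^\infty(\Omega)$ be real. There are real smooth potentials $q_1\neq q_2$, arbitrarily close to $q_1^*,q_2^*$ in $C^\infty(\overline\Omega)$, and a state $u_0$ arbitrarily close to $1$, such that the operators $-c^2\Delta+q_i$ are indistinguishable on $\partial\Omega$ with initial state $u_0$.

In both cases the two coefficients agree to infinite order on $\partial\Omega$. If $c_2^*$, respectively $q_2^*$, is Gevrey, it need not be perturbed.

**Theorem 2 (Euclidean background).** Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a rectangular box, and let $\Gamma$ be a pair of opposite faces.

(a) There are $c\not\equiv1$, arbitrarily close to $1$ in $C^\infty$, and $u_0$ with $\Delta u_0>0$ on $\overline\Omega$, such that $-c^2\Delta$ and $-\Delta$ are indistinguishable on $\Gamma$ with initial state $u_0$.

(b) The same holds for $-\Delta+q$ and $-\Delta$, with a real $q\not\equiv0$ arbitrarily small and $u_0$ arbitrarily close to $1$.

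In both cases the two solutions satisfy the homogeneous Neumann condition on the remaining faces.

**Theorem 3 (parabolic equations).** Theorems 1 and 2 hold, with the same coefficients and initial states, for the problem $(\partial_s+\mathcal A)u=0$, $u|_{s=0}=u_0$, with solutions in $C^\infty(\overline\Omega\times[0,\infty))$.

Here are some consequences.

* **Strict convexity cannot be weakened to convexity.** For radial $c_2$, the Herglotz condition $(r/c_2)'>0$ gives uniqueness by [14]. Theorem 1 applies to Gevrey cylindrical speeds with $(r/c_2)'\ge0$. Each of these is the limit, as $\delta\downarrow0$, of the Herglotz speeds $c_2e^{-\delta r^2}$.
* **The ambiguity is large.** By Proposition 4 below, we may have $c_1=1$ and $c_2=2$ on $\{|X|\le0.999\}$.
* **The linear inverse source problem also has nonuniqueness.** The difference $u_1-u_2$ has zero initial and lateral Cauchy data. Its source is a nonzero function of $X$ times a smooth factor that does not vanish at $t=0$.
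* By conformal mapping, the speed problem with full data has a counterexample in every smooth, bounded, simply connected planar domain.

The common boundary input is part of the construction. This is the setting of [14, §2] and [17], where no boundary condition is prescribed. We make no claim for homogeneous input on the whole boundary, or for the operator $\operatorname{div}(p\nabla)$.

### Idea of the proof

We add to the first medium a perturbation $f$ that vanishes to infinite order at the boundary. It has a small radial part and a much larger part that oscillates tangentially.

The radial part makes the difference of the two Dirichlet-to-Neumann maps invertible in a region of complex frequencies. A sufficiently regular discrepancy between the measurements can therefore be cancelled by a common boundary input.

The discrepancy that the radial part itself creates from a nondegenerate initial state is too rough for this. We cancel it through the averaged interaction of the oscillating part of $f$ with oscillations in the initial state. These oscillations travel parallel to the boundary and leave only a very regular trace on it. This is the step that strict convexity would prevent.

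Layers accumulating at a hypersurface are familiar from [12, 1]. Vodev [16] inverted differences of Dirichlet-to-Neumann maps in parabolic regions, for contrasts vanishing to finite order. The averaging is borrowed from homogenization, and truncating a divergent Neumann series is a standard Gevrey technique. The proof uses only standard elliptic and spectral theory and elementary facts about spherical harmonics.

## 2. Reduction and a Gevrey lemma

We treat the speed ($\varepsilon=0$) and the potential ($\varepsilon=1$) together. Until the last step of Section 6, $\Omega$ is the unit ball. *Flat* means vanishing to infinite order on $\partial\Omega$.

**Proposition 4.** For $i=1,2$, let $c_i$ be a Gevrey cylindrical speed and let $q_i\in C_c^\infty(\Omega)$ be real and Gevrey. Let $u_*\in C^\infty(\overline\Omega)$ be real, and Gevrey on compact subsets of $\Omega$. Assume that near $\partial\Omega$
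$$|X|^2\Delta u_*=1\quad(\varepsilon=0),\qquad\text{or}\qquad u_*=1\quad(\varepsilon=1).$$
Then there are real $f\not\equiv0$ and $u_0$ with the following properties.

1. The functions $f$ and $u_0-u_*$ are flat, arbitrarily small in $C^\infty(\overline\Omega)$, and supported in an arbitrarily thin boundary collar.
2. Replace $c_1$ by $c_1(1+f)^{-1/2}$ if $\varepsilon=0$, or $q_1$ by $q_1+f$ if $\varepsilon=1$. The two operators are then indistinguishable on $\partial\Omega$ with initial state $u_0$, for both the wave and the heat equation.

This implies Theorem 1 and its parabolic version. In (b) take $u_*=1$. In (a) solve $\Delta u_*=(c_2^*)^{-2}$ with zero boundary values. This $u_*$ is analytic at interior points near $\partial\Omega$. The data can be made Gevrey by small changes away from the boundary: approximate by polynomials and patch with a Gevrey cutoff.

### Coordinates

Write $X=e^{-x}y$ with $y\in Y=S^{n-1}$, and put
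$$\nu=\frac{n-2}2,\qquad B=-\Delta_Y+\nu^2,\qquad H=-\partial_x^2+B .$$
On spherical harmonics of degree $l$, the operator $B$ equals $(l+\nu)^2$.

Choose a positive Gevrey function $\sigma$ on $\overline\Omega$ that equals $e^{-\nu x}$ near the boundary. Put $H_i=\sigma(-c_i^2\Delta+q_i)\sigma^{-1}$ and $v_*=\sigma u_*$. In a fixed boundary collar,
$$H_1=H_2=H,\qquad H\sigma=0,\qquad Hv_*=-(1-\varepsilon)\sigma. \tag{2}$$
All perturbations will be supported in the outer half of this collar. The conjugated operators of Proposition 4 are
$$A_1=m^{-1}(H_1+\varepsilon f),\qquad A_2=H_2,\qquad m=1+(1-\varepsilon)f .$$
With Dirichlet conditions, they are self-adjoint and bounded below with respect to smooth positive densities. In the collar,
$$m(A_1+z^2)=H+z^2+\tau f,\qquad \tau=z^{2(1-\varepsilon)}. \tag{3}$$

A function on $Y$ has *degree at most $D$* if it is a sum of harmonics of degree at most $D$. Degrees are subadditive under multiplication. On such functions, any two of the norms $L^1,L^2,C^k$ are equivalent up to a factor $CD^C$.

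### Gevrey norms

Fix a finite family of vector fields. For a smooth Banach-valued function on a compact set, define
$$\|u\|_\lambda=\sum_{l\ge0}\frac{\lambda^l}{(l!)^{1.02}}\max_{Z_1,\dots,Z_l}\sup\|Z_1\cdots Z_lu\|,$$
where the $Z$'s range over the family. Unless stated otherwise, the family is $\{\partial_x\}$ and the set is an interval. Leibniz' rule and the bound $(l+1)^{1.02}(1-\delta)^l\le C\delta^{-1.02}$ give
$$\|uv\|_\lambda\le\|u\|_\lambda\|v\|_\lambda,\qquad \|Zu\|_{(1-\delta)\lambda}\le C\lambda^{-1}\delta^{-1.02}\|u\|_\lambda. \tag{4}$$

**Lemma 5.** Let $\mathcal N$ be a differential operator of order at most two in these fields, whose operator-valued coefficients have $\|\cdot\|_\lambda$ norm at most $\theta$, where $\lambda\le1$. Let $p\in\mathbb N$. If $\theta\lambda^{-2}p^{2.04}$ is smaller than a constant depending only on the number of fields, then
$$\|\mathcal N^lu\|_{\lambda/2}\le e^{-l}\|u\|_\lambda\qquad(0\le l\le p).$$

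*Proof.* Decrease the radius by $\lambda/(4p)$ at each differentiation. By (4), each application of $\mathcal N$ costs a factor at most $C\theta\lambda^{-2}p^{2.04}\le e^{-1}$. ∎

We use the lemma together with the identity
$$\mathcal L\mathcal R=I-\mathcal N\quad\Longrightarrow\quad \mathcal L\Big(\mathcal R\sum_{l<p}\mathcal N^lu\Big)=u-\mathcal N^pu. \tag{5}$$
Our operators $\mathcal R$ and $\mathcal N$ will be differential in $x$, so they do not enlarge supports in $x$.

## 3. The perturbation

Let $J$ be a large integer. In Sections 3 and 4, constants do not depend on $J$ or on $j\ge J$. Set
$$d_j=e^{-j},\qquad a_j=e^{-0.9j^2},\qquad K_j=\lceil e^{30j}\rceil,$$
$$L_j=\lfloor e^{j^{5/4}}\rfloor,\qquad M_j=\lfloor e^{j^{3/2}}\rfloor,\qquad N_j=\lfloor e^{j^{7/4}}\rfloor .$$
Each term of the list $K_j,L_j,M_j,N_j,a_j^{-1}$ eventually exceeds every fixed power of its predecessor, even if indices are shifted by a bounded amount. Let $\Pi_j$ be the orthogonal projection of $L^2(Y)$ onto degrees at most $L_j$.

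### The oscillations

The Chebyshev polynomial $t_N(y)=\cos(N\arccos y_1)$ has degree at most $N$. Integration by parts in the polar angle gives
$$\Big|\int_Yt_N\psi\Big|\le CN^{-1}\|\psi\|_{C^1}. \tag{6}$$
Let $\omega_j$ be $\sqrt2\,t_{N_j}$ with its components of degree at most $M_j$ removed. By (6), the removed part is uniformly $O(M_j^C/N_j)$. Hence
$$|\omega_j|\le2,\qquad |B^{-1}\omega_j|\le C,\qquad \|B^{-1}\omega_j\|_{L^2}\le CM_j^{-2}. \tag{7}$$
The middle bound holds because the Green kernel is integrable. When $\nu=0$, we invert $B$ on functions of mean zero.

Since $2t_Nt_{N'}=t_{N+N'}+t_{|N-N'|}$ and $t_0=1$, estimate (6) also gives
$$\|\Pi_j\,\omega_{j'}\omega_j\,\Pi_j-\delta_{jj'}\Pi_j\|_{L^2\to L^2}\le M_j^{-2}\qquad(|j-j'|\le2). \tag{8}$$

### Definition of $f$

Choose real Gevrey cutoffs $\vartheta$ and $\chi$. Let $\vartheta=1$ on $(-\infty,1]$ and $\vartheta=0$ on $[2,\infty)$. Let $\chi=1$ on $[1/3,2]$ and $\operatorname{supp}\chi\subset[1/4,3]$. Put
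$$I_j=[d_j/4,3d_j],\qquad I_j'=[d_j/3,2d_j],\qquad \chi_j(x)=\chi(x/d_j),$$
$$F(x)=e^{-\log^2x},\qquad F_j(x)=\big(\vartheta(x/d_j)-\vartheta(x/d_{j+1})\big)F(x).$$
Then $F_j$ is supported in $I_j'$, and $I_j$ meets $I_{j'}$ only if $|j-j'|\le2$. Define
$$\rho_j=-a_j\chi_j\sigma B^{-1}\omega_j,\qquad \rho=\sum_{j\ge J}(F_j+\rho_j),\qquad f=-\frac{H\rho}{\sigma+\varepsilon\rho}. \tag{9}$$
By (2), this choice gives
$$A_1(v_*+\rho)=A_2v_*=-(1-\varepsilon)\sigma\qquad\text{in the collar}. \tag{10}$$
We have $f=g/(1+\varepsilon\rho/\sigma)$, where $g=f_*+\sum_jf_j$ and
$$f_*(x)=e^{\nu x}(\partial_x^2-\nu^2)\big(\vartheta(x/d_J)F\big),\qquad f_j=a_j\chi_j\omega_j-a_j\sigma^{-1}(\chi_j\sigma)''B^{-1}\omega_j .$$
On $I_j$ we also use the truncation
$$f^\sharp=g\sum_{0\le l<K_j}(-\varepsilon\rho/\sigma)^l .$$
It has degree at most $K_jN_{j+2}$, and it equals $f$ if $\varepsilon=0$.

**Lemma 6.** Let $\lambda_j=c_0d_j$, with $c_0>0$ small and fixed. On $I_j$, with values in $L^\infty(Y)$:

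* $\|F_j\|_{\lambda_j}\le e^{-j^2+Cj}$;
* the $\|\cdot\|_{\lambda_j}$ norms of $\rho,g,f,f^\sharp$ are at most $a_je^{Cj}$;
* the $\|\cdot\|_{\lambda_j}$ norms of $f-g$ and $f^\sharp-g$ are at most $a_j^2e^{Cj}$, and $|f-f^\sharp|\le e^{-K_j}$.

On $I_j'$, with values in the bounded operators on $L^2(Y)$,
$$\|\Pi_jf^\sharp\omega_j\Pi_j-a_j\Pi_j\|_{\lambda_j}\le a_j/M_j. \tag{11}$$

*Proof.* On discs of radius $d_j/8$ centred in $I_j$, the function $F$ is holomorphic and bounded by $e^{-j^2+Cj}$. The listed bounds follow from Cauchy's estimates, (4), (7) and the geometric series.

For (11), expand $g$. The term $f_*$ contributes zero, because $M_j>2L_j$. The terms $a_{j'}\chi_{j'}\omega_{j'}$ contribute $a_j\Pi_j+O(a_je^{Cj}M_j^{-2})$, by (8) and because $\chi_j=1$ on $I_j'$. Since $\|\Pi_j\psi\Pi_j\|\le CL_j^C\|\psi\|_{L^1}$, the terms containing $B^{-1}\omega_{j'}$ contribute $O(a_je^{Cj}L_j^CM_j^{-2})$. Finally, $f^\sharp-g$ contributes $O(a_j^2e^{Cj})$. ∎

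On $I_j$, the functions $\rho$ and $g$ have degree at most $N_{j+2}=e^{o(j^2)}$. Every fixed derivative of $\rho$ or $f$, in $x$ and $y$, is therefore bounded there by $e^{-0.9j^2+o(j^2)}$. Thus $\rho$ and $f$ are smooth and flat, and they tend to zero in $C^\infty$ as $J\to\infty$. Also $f\not\equiv0$, because the mean of $g$ over $Y$ is $f_*$. We record that
$$|f|+|g|+|f_*|\le Ce^{-0.89\log^2x},\qquad |f-g|\le Ce^{-1.78\log^2x}. \tag{12}$$

## 4. Initial states hidden from the boundary

The two states in (10) differ by $\rho$. We shall write $\rho=w^2-w^1$, where $w^i$ is almost invisible at the boundary in medium $i$. Superscripts on $w$ label the medium. The next proposition is the main step.

**Proposition 7.** There is a real smooth function $w_j^1$, supported in $I_j'\times Y$ and of degree at most $N_j^2$, such that
$$\Pi_jw_j^1=-F_j,\qquad \|w_j^1\|_{\lambda_j/4}\le e^{-0.1j^2+o(j^2)}, \tag{13}$$
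the norm being taken with values in $L^\infty(Y)$. Moreover, for each $|z|\le K_j$ there is a smooth $\Xi$, supported in $I_j'\times Y$, with
$$\|(A_1+z^2)\Xi-w_j^1\|_{L^2}\le Ce^{-K_j}.$$

*Proof.* Drop the index $j$, except on $F_j$, and put $\Pi^\perp=I-\Pi$. The number $E=(L+\nu+\frac12)^2\le 2L^2$ has distance at least $L$ from the spectrum of $B$.

On sequences $V=(V_r)_{r\ge1}$ of functions, define
$$(\mathcal LV)_r=(H+\varepsilon f^\sharp)V_{r+1}-EmV_r=HV_{r+1}-EV_r+\beta f^\sharp V_{r+\varepsilon}.$$
Here $\beta=-E$ if $\varepsilon=0$, and $\beta=1$ if $\varepsilon=1$. We seek a bounded sequence with $\Pi V_1=-F_j$ and $\mathcal LV=O(e^{-K})$. For fixed $x$, let $\|\cdot\|$ denote the norm of $\ell^\infty(\mathbb N;L^2(Y))$.

*Step 1: an approximate right inverse.* Given a sequence $G$, put
$$W_r=-\sum_{l\ge0}E^{-l-1}B^l\Pi G_{r+l}+\sum_{l=0}^{r-2}E^lB^{-l-1}\Pi^\perp G_{r-1-l}.$$
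Then $BW_{r+1}-EW_r=G_r$ and $W_1=\Pi W_1$. Summing the geometric series gives
$$\|\Pi W\|\le L^{-1}\|\Pi G\|,\qquad \|\Pi^\perp W\|\le L^{-1}\|\Pi^\perp G\|.$$

We delete $W_1$ and reproduce its effect with an oscillation. Set
$$W'=(0,W_2,W_3,\dots),\qquad \alpha=-\frac{EW_1}{\beta a},$$
$$\psi_r=(EB^{-1})^{r-1}(\omega\alpha)\quad(r\ge1),\qquad \psi_0=E^{-1}H\psi_1,$$
and define
$$(\mathcal RG)_r=W_r'+\psi_{r-\varepsilon}.$$
The $\psi_r$ contain only degrees greater than $M-L\geq M/2$. Hence $\Pi\psi_r=0$ and $\Pi(\mathcal RG)_1=0$. Also
$$|\beta|\,\|\alpha\|\le\frac{2L}{a}\|\Pi G\|,\qquad \|\psi_1\|\le2\|\alpha\|,\qquad \|\psi_r\|\le\frac{CL^2}{M^2}\|\alpha\|\quad(r\ge2). \tag{14}$$
Substitution, using $EW_1=-\beta a\alpha$, shows that $\mathcal L\mathcal R=I-\mathcal N$ with
$$-(\mathcal NG)_r=-\partial_x^2W'_{r+1}+\beta f^\sharp W'_{r+\varepsilon}-\mathbf 1_{r>\varepsilon}\,\partial_x^2\psi_{r+1-\varepsilon}+\beta\big(f^\sharp\psi_r-\delta_{r1}a\alpha\big). \tag{15}$$

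*Step 2: the error is small.* The maps from $G$ to $W$, $\alpha$ and $\psi_r$ ($r\ge1$) do not depend on $x$. So $\mathcal N$ is a second-order differential operator in $x$. We measure its coefficients on $I_j'$, at radius $\lambda$, as operators for the equivalent norm
$$\|G\|_*=\|\Pi G\|+aL^3\|\Pi^\perp G\|,\qquad aL^3\|G\|\le\|G\|_*\le2\|G\|.$$
By Lemma 6 and (14), the coefficients of the four terms in (15) obey the following bounds.

1. The first term commutes with $\Pi$. Its coefficient has norm at most $L^{-1}$.
2. The second has norm at most $CL^2\cdot ae^{Cj}\cdot L^{-1}\cdot(aL^3)^{-1}=Ce^{Cj}L^{-2}$.
3. The third lies in the range of $\Pi^\perp$ and involves only $\psi_2,\psi_3,\dots$. Its coefficient has norm at most $CaL^3\cdot L^2M^{-2}\cdot L/a=CL^6M^{-2}$.
4. For the $\Pi$ part of the fourth term, use (11) when $r=1$ and (14) when $r\ge2$. The norm is at most $C(aM^{-1}+ae^{Cj}L^2M^{-2})L/a\le CL/M$. The $\Pi^\perp$ part has norm at most $CaL^3\cdot ae^{Cj}\cdot L/a=CaL^4e^{Cj}$.

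The total is at most $2/L$. Since $L^{-1}\lambda^{-2}K^{2.04}\to0$, Lemma 5 applies with $p=K$.

*Step 3: the sequence.* Put
$$G^0=(-EmF_j,0,0,\dots),\qquad V=(-F_j,0,0,\dots)+\mathcal R\sum_{l<K}\mathcal N^lG^0,\qquad w_j^1=V_1 .$$
Then $\Pi V_1=-F_j$, and $\mathcal LV=-\mathcal N^KG^0$ by (5). The Gevrey norm of $G^0$ is at most $e^{-j^2+o(j^2)}$. Therefore
$$\sup_x\|\mathcal LV\|\le(aL^3)^{-1}e^{-K}e^{-j^2+o(j^2)}\le e^{-K}.$$
Each application of $\mathcal N$ or $\mathcal R$ raises the degree by at most $(K+1)N_{j+2}$. So every $V_r$ has degree at most $N^2$. Powers of $N$ are $e^{o(j^2)}$, so (14) and (4) give
$$\|V_r\|_{\lambda/4}\le a^{-1}e^{-j^2+o(j^2)}$$
uniformly in $r$, with values in $L^\infty(Y)$. This proves (13).

*Step 4.* For $|z|\le K$ we have $|z^2/E|\le1/2$. Put
$$\Xi=E^{-1}\sum_{r\ge1}(-z^2/E)^{r-1}V_{r+1}.$$
Then
$$(H+\varepsilon f^\sharp+z^2m)\Xi=mV_1+E^{-1}\sum_{r\ge1}(-z^2/E)^{r-1}(\mathcal LV)_r .$$
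The last sum is $O(e^{-K})$. So is the error made by replacing $f^\sharp$ with $f$. ∎

Now define
$$w_j^2=w_j^1+F_j+\rho_j,\qquad w^i=\sum_{j\ge J}w_j^i .$$
Then
$$w^2-w^1=\rho,\qquad \Pi_jw_j^2=0. \tag{16}$$
The function $w_j^2$ is supported in $I_j\times Y$ and satisfies the same degree and norm bounds as $w_j^1$. As with $\rho$, the functions $w^i$ are smooth and flat, and they tend to zero in $C^\infty$ as $J\to\infty$.

**Proposition 8.** Let $|z|\ge1$ and $\operatorname{Re}z\ge|z|^{4/5}$. For $i=1,2$ there is a smooth $\Xi$, supported in $I_j\times Y$, with
$$\|(A_i+z^2)\Xi-w_j^i\|_{L^2}\le C\exp\big(-\max(|z|,K_j)^{5/6}\big).$$

*Proof.* Put $Q=B+z^2$. We apply (5) and Lemma 5 in three ranges.

*Range $|z|\le K_j$.* For $i=1$, use Proposition 7. For $i=2$, work in the range of $I-\Pi_j$, as (16) allows. There $\|Q^{-1}\|\le2L_j^{-2}$. Take $\mathcal R=Q^{-1}$, $\mathcal N=Q^{-1}\partial_x^2$ and $p=K_j$.

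In the other two ranges take $p=\lceil|z|^{5/6}\rceil$, so that $p^{2.04}\le C|z|^{1.7}$.

*Range $K_j\le|z|\le N_j^{100}$.* For real $\mu$ we have $|z^2+\mu^2|\ge|z|\operatorname{Re}z$. Thus $\|Q^{-1}\|\le|z|^{-1.8}$. Also $|\tau|\,\|f\|_{\lambda_j}\le1$. For $i=1$, use the operator (3), the right side $mw_j^1$, and
$$\mathcal R=Q^{-1},\qquad \mathcal N=Q^{-1}\partial_x^2-\tau fQ^{-1}.$$
For $i=2$, omit $f$. The quantity in Lemma 5 is at most $Ce^{2j}|z|^{-0.1}\le Ce^{-j}$.

*Range $|z|\ge N_j^{100}$.* Use scalar Gevrey norms on $I_j\times Y$, for the family consisting of $\partial_x$ and the rotation fields $y_k\partial_l-y_l\partial_k$, $k<l$. The squares of the rotation fields sum to $\Delta_Y$. By Bernstein's inequality, each of them has norm at most $D$ on functions of degree at most $D$, in the supremum norm.

Hence $w_j^i$, $g$ and $\rho/\sigma$ have small norms at radius $N_j^{-3}$. By (4), the coefficients of $A_i$ have bounded norms at that radius. Take $\mathcal R=z^{-2}$ and $\mathcal N=-z^{-2}A_i$. The quantity in Lemma 5 is at most $CN_j^6|z|^{-0.3}\le CN_j^{-24}$. ∎

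## 5. The boundary response

From now on $J$ is fixed, and constants may depend on it. For a large $z_0$, let
$$\mathcal Z=\{z:\ |z|\ge z_0,\ \operatorname{Re}z\ge|z|^{4/5}\}.$$
Let $(\varphi_k)$ be a real orthonormal basis of spherical harmonics, with $B\varphi_k=\mu_k^2\varphi_k$ and $\mu_k\geq0$. For a function $h$ on $Y$, write $h_k=\int_Yh\varphi_k$. Put
$$R=|z|+\mu_k,\qquad \kappa_k=\sqrt{z^2+\mu_k^2}\quad(\operatorname{Re}\kappa_k>0),\qquad D_k(z)=\int_0^\infty f_*(x)e^{-2\kappa_kx}\,dx .$$
The formula $2(\operatorname{Re}\kappa)^2=|\kappa^2|+\operatorname{Re}\kappa^2$ shows that $\operatorname{Re}\kappa_k$ is nondecreasing in $\mu_k$, and in particular at least $\operatorname{Re}z$. It also gives $(\operatorname{Re}\kappa_k)^2\ge\mu_k^2-|z|^2$. Consequently
$$\operatorname{Re}\kappa_k\ge R^{4/5}/3,\qquad |\kappa_k|\le R\qquad(z\in\mathcal Z). \tag{17}$$

**Lemma 9.** If $z_0$ is large, then $|D_k(z)|\ge e^{-1.01\log^2R}$ for all $z\in\mathcal Z$ and all $k$.

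*Proof.* Put $\zeta=2\kappa_k-\nu$ and $\widehat F(\zeta)=\int_0^\infty F(x)e^{-\zeta x}dx$. Integration by parts gives
$$D_k=(\zeta^2-\nu^2)\big(\widehat F(\zeta)+O(e^{-d_J\operatorname{Re}\zeta})\big).$$
Substitute $x=e^u/\zeta$ for $\zeta>0$, and continue analytically to $\operatorname{Re}\zeta>0$. This yields
$$\widehat F(\zeta)=\zeta^{-1}e^{-\log^2\zeta}\int_{\mathbb R}e^{\phi(u)}e^{2iu\arg\zeta}\,du,\qquad \phi(u)=(1+2\log|\zeta|)u-e^u-u^2 .$$
The function $\phi$ is concave, and its maximum point $\bar u$ tends to infinity with $|\zeta|$.

Fix $\delta>0$. By concavity, the proportions of $\int e^\phi$ lying to the right of $\bar u+\delta$ and to the left of $\bar u-\delta$ are at most $e^{\phi(\bar u\pm\delta)-\phi(\bar u)}$. These tend to zero, since $\phi''=-e^u-2$. So for large $|\zeta|$ the oscillatory integral has modulus at least $\frac12\int e^\phi\ge\frac12\int_0^1 e^\phi\ge c>0$.

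Hence $|\widehat F(\zeta)|\ge c|\zeta|^{-1}e^{-\log^2|\zeta|}$. Now use (17). ∎

The next lemma shows that $D_k$ dominates the boundary response, although $f_*$ is much smaller than the oscillating part of $f$.

**Lemma 10.** Let $z\in\mathcal Z$, with $z_0$ large, and fix $k$. Suppose that $v\in H^2(\Omega)$ satisfies $(A_1+z^2)v=0$ in $\{x<R^{-1/2}\}$. Put $h=v|_{x=0}$. Then
$$\big|(\partial_xv|_{x=0})_k+(\kappa_k+\tau D_k)h_k\big|\le Ce^{-1.1\log^2R}\|v\|_{H^1(\Omega)} .$$
The same holds for $A_2$, with $D_k$ replaced by $0$.

*Proof.* Assume $\|v\|_{H^1}=1$, so that $\|h\|_{L^2}\le C$. Put
$$\gamma=R^{4/5}/6,\qquad \delta=e^{-0.555\log^2R},\qquad \mathbf e_l=e^{-\kappa_lx}\varphi_l .$$
Apply (12), distinguishing $x\le R^{-0.79}$ from $x\ge R^{-0.79}$. Since $0.89\cdot0.79^2>0.555$, we get
$$e^{-\gamma x}(|f|+|g|)\le C\delta,\qquad e^{-2\gamma x}|f-g|\le C\delta^2. \tag{18}$$

Let $\eta(x)$ be a scaled cutoff, equal to $1$ for $x\le R^{-1/2}/2$ and supported in $x<R^{-1/2}$. On the half-cylinder $\mathbb R_+\times Y$,
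$$(H+z^2)(\eta v)=S:=-\tau f\eta v+[H,\eta]v .$$
On the support of the commutator, $e^{-\gamma x}\le\exp(-R^{0.3}/12)$. Thus $\|e^{-\gamma x}S\|_{L^2}\le CR^2\delta$. Green's formula, (17) and (18) give
$$(\partial_xv|_{x=0})_k+\kappa_kh_k=\iint S\,\mathbf e_k=-\tau\iint_{x<R^{-1/2}}g\,\mathbf e_k\,\eta v+O(R^2\delta^2). \tag{19}$$

Let $\Pi'$ be the projection onto the modes with $\mu_l\ge\mu_k$. If $I_j$ meets $\{x<R^{-1/2}\}$, then $M_j\ge R^{10}$, and $f_j\varphi_k$ contains only degrees at least $M_j/2$. So $g\mathbf e_k$ lies in the range of $\Pi'$ for $x<R^{-1/2}$. In (19) we may therefore replace $\eta v$ by
$$\Pi'(\eta v)=\sum_{\mu_l\ge\mu_k}h_l\mathbf e_l+G .$$
Here $G$ is obtained from $\Pi'S$ by the Dirichlet Green kernels
$$\frac{e^{-\kappa_l|x-x'|}-e^{-\kappa_l(x+x')}}{2\kappa_l}.$$
For $\mu_l\ge\mu_k$ these are bounded by $e^{-2\gamma|x-x'|}$. Schur's test gives $\|e^{-\gamma x}G\|_{L^2}\le CR^2\delta$. By (18), the contribution of $G$ to (19) is $O(R^4\delta^2)$.

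It remains to pair $g\mathbf e_k$ with $\sum h_l\mathbf e_l$. The term $f_*$ contributes $-\tau D_kh_k+O(R^2e^{-R^{0.3}/3})$. The term $f_j$ pairs only with modes satisfying $\mu_l\ge M_j/2$, for which $\operatorname{Re}\kappa_l\ge M_j/4$. It therefore contributes $O(R^2e^{-M_jd_j/16})$. The sum over the relevant $j$ is $O(e^{-R})$.

Since $R^4\delta^2\le Ce^{-1.1\log^2R}$, the estimate follows. For $A_2$, set $f=0$. ∎

## 6. Proofs of the theorems

For large $z_0$, the spectral theorem and elliptic regularity show that the Dirichlet resolvents satisfy
$$\|(A_i+z^2)^{-1}\|_{L^2\to H^2}\le C|z|^2\qquad(z\in\mathcal Z). \tag{20}$$
Let $\mathcal P_i(z)h$ be the solution of $(A_i+z^2)v=0$ with $v|_{x=0}=h$. The operator $\mathcal P_i(z):H^r(Y)\to H^r(\Omega)$ is holomorphic and polynomially bounded in $z$, for each $r\geq2$. Put $\Lambda_i(z)h=\partial_x\mathcal P_i(z)h|_{x=0}$.

### Step 1. The common initial state

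Set $v_1^*=v_*+\rho$ and $v_2^*=v_*$. By (16),
$$v_0:=v_1^*+w^1=v_2^*+w^2 .$$
By (10) and (2), the functions $b_i=A_i^2v_i^*$ vanish in the collar. Here $A_i$ acts as a differential operator. The $b_i$ are Gevrey, and $A_i$ has Gevrey coefficients near their supports.

Apply Lemma 5 in Cartesian coordinates, with a fixed radius, $\mathcal N=-z^{-2}A_i$ and $p=\lceil|z|^{5/6}\rceil$. For $z\in\mathcal Z$ this gives a smooth $\Xi$, supported in $\operatorname{supp}b_i$, with
$$\|(A_i+z^2)\Xi-b_i\|_{L^2}\le Ce^{-|z|^{5/6}}. \tag{21}$$
Define
$$U_i(z)=(A_i+z^2)^{-1}\big(zw^i+z^{-3}b_i\big),\qquad \ell(z)=\partial_x(U_1-U_2)|_{x=0}.$$

### Step 2. The discrepancy is small

We claim that, for some $c>0$,
$$|\ell_k(z)|\le C\exp\big(-c|z|^{5/6}-1.07\log^2R\big)\qquad(z\in\mathcal Z). \tag{22}$$

The functions $\Xi$ of Proposition 8 vanish near the boundary. By (20) and the trace theorem,
$$\big\|\partial_x(A_i+z^2)^{-1}w_j^i\big|_{x=0}\big\|_{L^2(Y)}\le C|z|^2\exp\big(-\max(|z|,K_j)^{5/6}\big). \tag{23}$$
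Sum over $j$, and treat $b_i$ in the same way using (21). This gives
$$|\ell_k|\le C\exp(-|z|^{5/6}/3). \tag{24}$$

For a second bound, split the layers into two groups. By (23), those with $K_j\ge R$ contribute at most $C\exp(-R^{5/6}/3)$. The other layers have $d_j>R^{-1/30}$. They are supported in $\{x>R^{-1/2}\}$, and so is $b_i$. Apply Lemma 10, with $h=0$, to the corresponding part of $U_i$. We obtain
$$|\ell_k|\le C|z|^3e^{-1.1\log^2R}. \tag{25}$$
The geometric mean of (24) and (25), with weights $0.02$ and $0.98$, gives (22).

### Step 3. A common boundary input cancels the discrepancy

By Lemmas 9 and 10,
$$\big((\Lambda_1-\Lambda_2)h\big)_k=-\tau D_k\big(h+\mathcal K(z)h\big)_k,\qquad |(\mathcal K(z)h)_k|\le Ce^{-0.08\log^2R}\|h\|_{H^2(Y)} .$$
The counting function of the $\mu_k$ grows polynomially. Hence $\mathcal K(z):H^2(Y)\to H^r(Y)$ is holomorphic and uniformly bounded, for every $r$. For large $z_0$, its norm on $H^2(Y)$ is at most $1/2$. Set
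$$h(z)=(I+\mathcal K(z))^{-1}\sum_k\frac{\ell_k(z)}{\tau D_k(z)}\,\varphi_k .$$
This function is continuous on $\mathcal Z$ and holomorphic in its interior. By (22), Lemma 9 and the smoothing property of $\mathcal K$,
$$(\Lambda_1-\Lambda_2)h=-\ell,\qquad \|h(z)\|_{H^r(Y)}\le C_re^{-c|z|^{5/6}}\quad\text{for every }r. \tag{26}$$

Define
$$\widetilde v_i(z)=z^{-1}v_i^*-z^{-3}A_iv_i^*+U_i(z)+\mathcal P_i(z)h(z).$$
Direct substitution gives
$$(A_i+z^2)\widetilde v_i=zv_0. \tag{27}$$
The functions $\widetilde v_1$ and $\widetilde v_2$ have the same Cauchy data on $\partial\Omega$. For the first two terms this follows from the flatness of $\rho$ and from (10). For the sum of the last two it follows from (26).

### Step 4. Return to the time domain

Orient $\partial\mathcal Z$ upwards. For $t\in\mathbb R$ and $s>0$, put
$$\mathcal I[\phi]=\frac1{\pi \mathrm i}\int_{\partial\mathcal Z}\cosh(tz)\,e^{sz^2}\phi(z)\,dz,\qquad v_i(t,s)=\mathcal I[\widetilde v_i].$$
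The integral converges in $H^2(\Omega)$, because $\operatorname{Re}z^2\sim-|z|^2$ on $\partial\mathcal Z$. So $v_1$ and $v_2$ have the same Cauchy data for $s>0$.

Suppose that $\phi$ is odd and rational, with all poles between $-\partial\mathcal Z$ and $\partial\mathcal Z$. Then $\mathcal I[\phi]$ is the sum of the residues of $e^{tz+sz^2}\phi(z)$. In particular $\mathcal I[z]=0$, and (27) gives
$$(\partial_t^2+A_i)v_i=0,\qquad(\partial_s+A_i)v_i=0. \tag{28}$$
The residue formula and the spectral theorem also give
$$v_i=v_i^*-\Big(\frac{t^2}2+s\Big)A_iv_i^*+\cos(t\sqrt{A_i})\,e^{-sA_i}w^i+\Phi_{t,s}(A_i)b_i+\mathcal I[\mathcal P_ih], \tag{29}$$
where $\Phi_{t,s}$ is the entire function
$$\Phi_{t,s}(\xi)=\xi^{-2}\Big(\cos(t\sqrt\xi)\,e^{-s\xi}-1+\Big(\frac{t^2}2+s\Big)\xi\Big).$$

Every term of (29) extends smoothly to $\overline\Omega\times\mathbb R_t\times[0,\infty)_s$. For the two spectral terms, this holds because $w^i$ and $b_i$ are smooth and flat, and so lie in the domain of every power of $A_i$. For the last term, note that $\operatorname{Re}z^2$ is bounded above on $\partial\mathcal Z$, and that
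$$|\cosh(tz)|\le e^{|t|(z_0+|z|^{4/5})}\qquad(z\in\partial\mathcal Z).$$
Since $5/6>4/5$, the decay in (26) makes the integral and all its derivatives converge, locally uniformly in $t\in\mathbb R$ and $s\geq0$.

At $t=s=0$ the last term vanishes: close the contour inside $\mathcal Z$ and use (26). Also $\Phi_{0,0}=0$. Hence
$$v_i(0,0)=v_i^*+w^i=v_0 .$$
The functions $v_i$ are even in $t$. By continuity, (28) and the equality of the Cauchy data hold for all $s\ge0$.

Put $u_0=v_0/\sigma=u_*+w^2/\sigma$. The functions $\sigma^{-1}\operatorname{Re}v_i(t,0)$ are the required solutions of the wave equations. The functions $\sigma^{-1}\operatorname{Re}v_i(0,s)$ are the required solutions of the heat equations. Taking $J$ large makes $f$ and $u_0-u_*$ as small as desired, and their supports as thin as desired.

This proves Proposition 4, Theorem 1 and its parabolic version. ∎

### Step 5. The box

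After a dilation, the box is $(0,2\ell_0)\times(0,\pi)\times\Omega'$, and $\Gamma$ consists of the faces $x=0$ and $x=2\ell_0$.

Run the construction on the cylinder $[0,\ell_0]\times S^1$, with $\nu=0$, $\sigma=1$ and $H_1=H_2=-\Delta$. Impose the homogeneous Neumann condition at $x=\ell_0$ throughout. Take $v_*=(x-\ell_0)^2/2$ if $\varepsilon=0$, and $v_*=1$ if $\varepsilon=1$. Then (2) holds and $b_i=0$. Outside the collar, the rest of the proof used only self-adjointness and elliptic regularity, so it applies unchanged.

The functions $f$ and $v_*$ are even in the angle $\theta\in S^1$. Replace the solutions and their common initial state by their even parts in $\theta$. The solutions then satisfy the Neumann condition at $\theta=0,\pi$, and the initial state remains close to $v_*$.

Reflect evenly across $x=\ell_0$. The reflection is smooth, because the equation has constant coefficients there, so all odd $x$-derivatives vanish. Finally, extend everything as a constant in the variables of $\Omega'$. This proves Theorem 2 and completes the proof of Theorem 3. ∎
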